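\documentclass{article}

\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PTIME}{\ensuremath{\mathrm{P}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\card}[1]{\lVert #1\rVert}
\newcommand{\len}{\mathit{len}}
\newcommand{\exc}{\mathit{exc}}
\newcommand{\capa}{\mathit{cap}}

\title{The Complexity of Control by Partition of Voters\\ for Pure Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Adding, deleting, and partitioning voters are the three classical ways to control an electorate. For the first two, every pure scoring rule is known to give a constructive control problem that is in P or NP-complete. We study the third, constructive control by partition of voters (CCPV), in the ties-eliminate model.

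We show that CCPV is in P for every rule that awards points to only a fixed number of top positions. This includes $k$-approval for every $k$. Among the pure rules that award points to polynomially many positions, CCPV is in P for $3$-veto, generalized $2$-veto, and $(2,1,\dots,1,0)$, and NP-complete in all other cases. Finally, we answer the dichotomy question for CCPV in the negative: Unless $\PTIME=\NP$, there is a pure scoring rule for which the problem is neither in P nor NP-complete.
\end{abstract}

\section*{Introduction}

Many decisions are made in two stages: Separate groups of voters nominate candidates, and then everyone votes on the nominees. Whoever forms the groups can influence the outcome. \citet{btt} modeled this as \emph{constructive control by partition of voters} (CCPV). A chair splits the voters into two parts, the winners of the parts meet in a final round, and the chair wants her preferred candidate to win. We work in the standard \emph{ties-eliminate} model of \citet{hhr}, in which a part with several winners nominates nobody. See \citet{survey} for a recent survey of control.

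Our goal is to determine the complexity of this problem for the whole class of \emph{pure scoring rules} \citep{bd}. Such a rule gives $\alpha_i$ points to the candidate in position $i$ of a vote, and its vector $(\alpha_1,\dots,\alpha_m)$ grows by one inserted coefficient per additional candidate. Several problems are known to be in P or NP-complete for each rule in this class. There are such dichotomy theorems for the possible winner problem \citep{bd,br}, for control by adding voters \citep{hhs}, and for control by deleting voters and bribery \citep{hs}. For partitioning voters, we are aware only of results on individual rules. The problem is in P for plurality \citep{hhr} and veto \citep{mr}, and it is NP-complete for Borda \citep{nr}.

We classify two families that between them contain all the usual scoring rules. A rule is \emph{short} if only boundedly many coefficients exceed the last one, as for $k$-approval. It is \emph{long} if at least $m^\varepsilon$ of them do, as for $k$-veto, Borda, Dowdall, and $\lceil m/2\rceil$-approval.

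For short rules, we show that CCPV is always in P. This is unexpected, since $k$-approval is NP-hard to control by adding voters for $k\ge4$ and by deleting voters for $k\ge3$ \citep{lin}, and a partition has to meet requirements in two elections at once. The reason is that the chair is happy with a tie in the second part. If many rivals were close to overtaking the winner of that part, she could exchange a few votes so that two of them tie. Hence only a constant number of candidates need exact treatment, and the others can be handled by rounding a linear program.

For long rules, we prove a dichotomy theorem with three easy families. We then show that no dichotomy theorem covers all pure scoring rules, unless $\PTIME=\NP$. In this respect partitioning differs from both other types of voter control.

We proceed as follows. Section~\ref{sect:prelim} gives the definitions, and Section~\ref{sect:main} states the main results. The algorithms are in Section~\ref{sect:ptime}, the hardness results in Section~\ref{sect:hard}, and the rule of intermediate complexity in Section~\ref{sect:ladner}. Section~\ref{sect:open} lists open questions. The appendix contains the final case analysis and the proofs of two technical lemmas.

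\section{Preliminaries}\label{sect:prelim}

An \emph{election} $(C,V)$ has a set $C$ of $m$ candidates and a multiset $V$ of votes, which are linear orders on $C$ and are listed one by one. A \emph{scoring vector} is a sequence $\alpha_1\ge\dots\ge\alpha_m$ of rationals. If vote $v$ has candidate $c$ in position $i$, then $c$ receives $v(c)=\alpha_i$ points from $v$. The winners are the candidates with the largest total.

A \emph{generator} $f$ assigns to each $m$ a scoring vector $f(m)$ of length $m$. As in \citet{hhs}, all our generators are computable in time polynomial in $m$ and are \emph{pure}: $f(m+1)$ arises from $f(m)$ by inserting one coefficient. Two vectors are \emph{equivalent} if they differ by a positive factor and an additive constant; they then elect the same winners. Generators $f$ and $f'$ are \emph{ultimately equivalent} if $f(m)$ and $f'(m)$ are equivalent for all large $m$.

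A \emph{block} of a vector is a maximal set of positions with equal coefficients. Let $\len_f(m)$ be the number of positions of $f(m)$ outside the last block. By purity, $\len_f$ is nondecreasing. We call $f$ \emph{short} if $\len_f$ is bounded (the term is used, e.g., by \citealp{cs}). This holds exactly if $f$ is ultimately equivalent to $(\alpha_1,\dots,\alpha_k,0,\dots,0)$ for a fixed $k\ge0$ and fixed positive integers $\alpha_i$. We call $f$ \emph{long} if there is an $\varepsilon>0$ such that $\len_f(m)\ge m^\varepsilon$ for all large $m$.

\begin{definition}
For a generator $f$, the problem $f$-CCPV is as follows. Given an election $(C,V)$ and $p\in C$, can $V$ be partitioned into (possibly empty) parts $V_1$ and $V_2$ such that $p$ is the unique winner of the final round? The candidates of the final round are those that are the unique winner of $(C,V_1)$ or of $(C,V_2)$, and its votes are all votes of $V$, restricted to these candidates. All three elections are evaluated with $f$.
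\end{definition}

This problem is in NP for every generator. In the \emph{nonunique-winner} variant, $p$ only has to be one of the winners of the final round. Our algorithms also work for that variant. So do our hardness results, provided that the two entries of $f(2)$ differ, i.e., that a final round between two candidates is not automatically a tie.

We use the following reformulation throughout. Let $G$ consist of $p$ and all candidates against whom $p$ would win the final round. A partition $(V_1,V_2)$ is \emph{good} if $p$ is the unique winner of $V_1$, and $V_2$ has two winners or a winner in $G$. Two such winners, or one such winner in $G$, form a \emph{witness set}. An instance is positive if and only if it has a good partition. We write $s_1(c)$ and $s_2(c)$ for the scores of $c$ in $V_1$ and $V_2$, and call $L=\max_c s_2(c)$ the \emph{level} of the partition.

With a bounded number of candidates, we can try all ways to distribute the copies of each linear order between the parts. Our algorithms may therefore assume that $m$ is large. To ``guess'' an object means to try all of polynomially many possibilities.

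\section{CCPV Classification}\label{sect:main}

Our main result determines the complexity of CCPV for all short and all long generators.

\begin{theorem}\label{thm:main}
Let $f$ be a generator. Then $f$-CCPV is in \PTIME\ if $f$ is ultimately equivalent to one of
\begin{enumerate}
\item $f_1=(\alpha_1,\dots,\alpha_k,0,\dots,0)$ for some fixed $k\ge0$ (all short generators),
\item $f_2=(0,\dots,0,-\beta,-\alpha)$ with $\alpha\ge\beta\ge0$ (generalized $2$-veto),
\item $f_3=(1,\dots,1,0,0,0)$ ($3$-veto),
\item $f_4=(2,1,\dots,1,0)$.
\end{enumerate}
For every other long generator $f$, $f$-CCPV is \NP-complete.
\end{theorem}

In particular, $k$-approval is easy for every $k$, while $k$-veto is easy for $k\le3$ and hard for $k\ge4$. The easy long rules are the same as for control by deleting voters \citep{hs}. Among the short rules, that problem is easy only for the trivial rule, plurality, and $2$-approval.

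A generator is neither short nor long if $\len_f$ is unbounded but grows slowly or irregularly. The dichotomy cannot be extended to these generators.

\begin{theorem}\label{thm:ladner}
If $\PTIME\neq\NP$, then there is a generator $f$ with coefficients in $\set{0,1}$ such that $f$-CCPV is neither in \PTIME\ nor \NP-complete.
\end{theorem}

\section{Polynomial-Time Cases}\label{sect:ptime}

The trivial rule, under which all candidates tie, needs no algorithm. For the other rules we scale the coefficients to integers.

\subsection{Producing ties}

We first treat $f_1$ and $f_2$ together. Let $a$ be the largest absolute value of a coefficient. The \emph{support} of a vote $v$ is the set of candidates $c$ with $v(c)\ne0$. It has at most $k$ members, where $k=2$ for $f_2$.

Given a partition, call a vote \emph{loose} if its support does not contain $p$ and it lies in $V_1$ (for $f_1$) or in $V_2$ (for $f_2$). Moving a loose vote $v$ to the other part lowers $s_1(c)$ and raises $s_2(c)$ by $|v(c)|$, for every $c$. So if $p$ is the unique winner of $V_1$, she remains so. A good partition is \emph{optimal} if it has the largest possible level and, subject to that, the fewest loose votes.

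\begin{lemma}\label{lem:hitting}
For every optimal partition, there is a set $H$ of at most $ak$ candidates that meets the support of every loose vote.
\end{lemma}

\begin{proof}
For a loose vote $v$, let $L_v$ be the level after moving $v$. Then $L\le L_v\le L+a$. If $L_v=L$, all old winners of $V_2$ are still winners, and we get a good partition of the same level with fewer loose votes. Hence $L_v\in\set{L+1,\dots,L+a}$, and this score is attained in the support of $v$.

Suppose that $a+1$ loose votes have pairwise disjoint supports. Two of them have the same value $L_v$. After moving both, two different candidates win $V_2$ with score $L_v$. This is a good partition of larger level, a contradiction. So a maximal family of loose votes with pairwise disjoint supports has at most $a$ members. Let $H$ be the union of their supports.
\end{proof}

\subsection{Short generators}

Consider $f_1$ with $\alpha_k\ge1$, and let $\sigma=\alpha_1+\dots+\alpha_k$ and $K=2\sigma$. In this subsection, \emph{bounded} means bounded by a constant that depends only on $f_1$.

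Fix an optimal partition and let $t=s_1(p)$. Every vote in $V_1$ gives at least one point to $H\cup\set p$, and no candidate has more than $t$ points in $V_1$. Therefore
\begin{equation}\label{eq:size}
\card{V_1}\le(ak+1)t.
\end{equation}
Call $c$ \emph{heavy} if $s_1(c)>t/2$. By~\eqref{eq:size} there are at most $2\sigma(ak+1)$ heavy candidates, and $p$ is one of them.

For $S\subseteq C$, the \emph{$S$-type} of a vote $v$ is the vector $(v(c))_{c\in S}$. A vote is \emph{$S$-flexible} if at least $2K$ votes in $V_2$ have the same $S$-type. Let $s_2^S(c)$ be the score that $c$ would have in $V_2$ if all $S$-flexible votes were placed there. A candidate $c\notin S$ is \emph{$S$-critical} if
\[
s_2(c)>L-K\quad\text{and}\quad s_2^S(c)>L.
\]
These are the candidates that a rounding error of $K$ points could lift above the level. The key step is to get rid of them. We use the sunflower lemma of \citet{er}: For all $r$ and $s$, every sufficiently large family of distinct sets of size at most $r$ contains a \emph{sunflower} with $s$ members, i.e., $s$ sets whose pairwise intersections are all equal.

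\begin{lemma}\label{lem:critical}
If $t>4aK$, then there is a set $S$ of bounded size that contains all heavy candidates and a witness set, and for which no candidate is $S$-critical.
\end{lemma}

\begin{proof}
Let $S_0$ consist of the heavy candidates and a witness set. As long as there is an $S_i$-critical candidate $c_i$, choose a minimal set $R_i\subseteq V_1$ of $S_i$-flexible votes whose transfer to $V_2$ would lift $c_i$ above $L$. Every vote in $R_i$ has $c_i$ in its support, and $1\le\card{R_i}\le K$. Let $C_i$ be the union of the supports of the votes in $R_i$, and let $S_{i+1}=S_i\cup C_i$. Since $\card{C_i}\le kK$, it suffices to show that this process stops after a bounded number of steps.

The sets $C_i$ are distinct, because $c_i\in C_i- S_i$. If the process runs long enough, they contain a sunflower with any prescribed number of members. Let $C^*$ be its common intersection, and let $T=S_0\cup C^*$. Discard the earliest member of the sunflower. For each remaining index $i$ we have $T\subseteq S_i$, so $c_i$ lies in the \emph{petal} $C_i-T$. The petals are pairwise disjoint. Put
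\[
L_i=\max_{c\in C_i-T}\Big(s_2(c)+\sum_{v\in R_i}v(c)\Big)\in\set{L+1,\dots,L+aK}.
\]
Color the index $i$ with $L_i$ and the multiset of $T$-types of $R_i$. As $\card T\le\card{S_0}+kK$, the number of colors is bounded, independently of the size of the sunflower. So we may assume that $2kK+2$ indices have the same color.

Let $i$ be one of them. The votes of $R_i$ are $S_i$-flexible, and hence $T$-flexible. Thus there is a set $Q\subseteq V_2$ in which every $T$-type occurs exactly twice as often as in $R_i$. We have $\card Q\le2K$, so the supports of the votes in $Q$ meet at most $2kK$ petals. Choose two indices $i'\neq i''$ of our color whose petals they do not meet. The sets $R_{i'}$ and $R_{i''}$ are disjoint, since $c_{i'}\notin C_{i''}$.

Now move $R_{i'}\cup R_{i''}$ to $V_2$ and $Q$ to $V_1$. The scores of the candidates in $T$ do not change in either part. A candidate outside $T$ is not heavy, and so has at most $t/2+2aK<t$ points in the new $V_1$. Hence $p$ is still the unique winner there. In $V_2$, only candidates in the two chosen petals gain points, and the largest new score in each of these petals is $L_{i'}=L_{i''}>L$. The new partition is thus good and has a larger level, a contradiction.
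\end{proof}

The remaining candidates are handled by a variant of the rounding method of \citet{bf}. The proof is in Appendix~\ref{app:rounding}.

\begin{lemma}\label{lem:rounding}
Let $U$ be a multiset of votes that is partitioned into classes, and let $z\in[0,1]^U$ be a rational vector with an integer sum on each class. In polynomial time we can compute $z'\in\set{0,1}^U$ with the same class sums such that $|\sum_{v\in U}(z'_v-z_v)v(c)|\le K$ for every candidate $c$.
\end{lemma}

\begin{theorem}\label{thm:short}
If $f$ is short, then $f$-CCPV is in \PTIME.
\end{theorem}

\begin{proof}
We generate polynomially many partitions and accept if one of them is good. It suffices to show that a good one is generated whenever an optimal partition exists.

First, we try all $V_1$ with at most $4aK(ak+1)$ votes. By~\eqref{eq:size}, this covers the case $t\le4aK$.

Otherwise, we guess the set $S$ from Lemma~\ref{lem:critical}. For each of the boundedly many $S$-types, we guess how many votes of this type lie in $V_2$. If the number is less than $2K$, we also guess the votes themselves. This tells us which votes are flexible and where all other votes lie. It also determines $s_1$ and $s_2$ on $S$, the values $t$ and $L=\max_{c\in S}s_2(c)$, and all values $s^S_2(c)$.

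For each flexible vote $v$, introduce a variable $z_v\in[0,1]$ for the fraction of $v$ that goes to $V_1$. Then $s_1(c)$ and $s_2(c)$ become affine functions of $z$. Consider the following linear constraints.
\begin{enumerate}
\item For each flexible type, the variables sum to the guessed number of votes of this type in $V_1$.
\item $s_1(c)\le t/2$ for all $c\notin S$.
\item $s_2(c)\le L-K$ for all $c\notin S$ with $s_2^S(c)>L$.
\end{enumerate}
For the correct guess, the optimal partition satisfies these constraints, since no $c\notin S$ is heavy or critical. We compute some solution and round it with Lemma~\ref{lem:rounding}, using the types as classes.

In the resulting partition, the candidates in $S$ have the same scores as in the optimal one. Let $c\notin S$. Then $s_1(c)\le t/2+K<t$. Moreover $s_2(c)\le L$, either by the third constraint or because $s_2^S(c)\le L$. So $p$ is the unique winner of $V_1$, and the witnesses in $S$ are winners of $V_2$.
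\end{proof}

\subsection{The three easy long families}

For $f_2$ we use the technique with which \citet{hs} solve bribery for the same rule: An exchange argument leaves a constant number of exceptions, and the rest is dynamic programming over the candidates.

\begin{theorem}\label{thm:twoveto}
If $f$ is ultimately equivalent to $f_2$, then $f$-CCPV is in \PTIME.
\end{theorem}

\begin{proof}
For an optimal partition, guess the set $H$ from Lemma~\ref{lem:hitting}, a witness set $W$, the score $t=s_1(p)$, and the level $L$. Let $S=H\cup W\cup\set p$. A vote whose support avoids $S$ is not loose, so we put it into $V_1$. Every other vote has at most one candidate outside $S$ in its support. Let $U_c$ consist of those for which this candidate is $c$, and $U_0$ of those whose support lies inside $S$.

Up to the points they award, each of these groups contains a constant number of different votes. So we can list all ways to split a group between $V_1$ and $V_2$. For $c\notin S$, the split of $U_c$ determines $s_1(c)$ and $s_2(c)$, and we keep only the splits with $s_1(c)<t$ and $s_2(c)\le L$.

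Each split contributes an integer vector to $(s_1(c))_{c\in S}$. These vectors and their sums have constant dimension and entries of absolute value at most $a\card V$. Processing one group at a time, we compute all attainable sums in polynomial time. We accept if one of them gives $s_1(p)=t>s_1(c)$ for all $c\in S-\set p$, and $s_2(c)\le L$ for all $c\in S$, with equality on $W$.
\end{proof}

For $3$-veto we use matching, as \citet{lin} does for deleting voters. Given a multigraph and a prescribed degree for every vertex, one can decide in polynomial time whether some subgraph has exactly these degrees \citep{tutte,edmonds}.

\begin{theorem}\label{thm:threeveto}
If $f$ is ultimately equivalent to $f_3$, then $f$-CCPV is in \PTIME.
\end{theorem}

\begin{proof}
Write the vector as $(0,\dots,0,-1,-1,-1)$, and call a vote a \emph{$p$-veto} if it vetoes $p$. If $p$ is the unique winner of $(C,V)$, then $(V,\emptyset)$ is good. So assume that she is not. Then $p$ is not a winner of $V_2$ in any good partition. Choose a good partition with the fewest $p$-vetoes in $V_1$ and, subject to that, the smallest $V_2$.

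Let $v\in V_2$ not veto $p$. After moving $v$ to $V_1$, $p$ is still the unique winner there. If $v$ vetoes no winner of $V_2$, the old winners of $V_2$ remain winners. If it vetoes two or more, these tie at $L+1$. In both cases the partition stays good, contrary to its choice. So $v$ vetoes exactly one winner of $V_2$. If two such votes vetoed different winners, moving both would give these two the score $L+1$, and nobody a higher one. This again contradicts our choice. Hence some winner $w$ of $V_2$ is vetoed by all votes in $V_2$ that are not $p$-vetoes.

Choose a witness set $W$ that contains $w$. Every $p$-veto in $V_1$ vetoes a member of $W$. Otherwise we could move it to $V_2$: In $V_1$, $p$ gains one point and nobody gains more, and in $V_2$ the members of $W$ remain winners.

The algorithm guesses $w$ and $W$ and sets $S=W\cup\set p$. Votes that veto neither $p$ nor $w$ go to $V_1$, and $p$-vetoes that veto no member of $W$ go to $V_2$. Call the other votes \emph{open}. Only one $S$-type of open votes has two vetoes outside $S$, namely the one that vetoes $w$ and no other member of $S$. For each $S$-type, we guess the number of open votes in $V_1$, and we check the resulting scores on $S$. For $c\notin S$, the requirements $s_1(c)<s_1(p)$ and $s_2(c)\le s_2(w)$ say that the number of open votes in $V_1$ that veto $c$ lies in an interval $[l_c,u_c]\subseteq[0,\card V]$. We discard the guess if some interval is empty. The guess also fixes the sum $D$ of these numbers.

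Build a multigraph on $C-S$, with one further vertex for each open type that has exactly one veto outside $S$, and a vertex $z$. An open vote with two vetoes outside $S$ is an edge between these two candidates. An open vote with one such veto is an edge between that candidate and the vertex of its type. Finally, join each $c\notin S$ to $z$ by $u_c-l_c$ parallel edges. Prescribe the degree $u_c$ at $c$, the guessed number at each type vertex, and $\sum_cu_c-D$ at $z$. The degree of $z$ forces the right number of votes with two vetoes outside $S$. So a subgraph with these degrees exists exactly if the guess can be realized.
\end{proof}

The last case is a flow problem, as it is for adding voters \citep{hhs}.

\begin{theorem}\label{thm:firstlast}
If $f$ is ultimately equivalent to $f_4$, then $f$-CCPV is in \PTIME.
\end{theorem}

\begin{proof}
Write the vector as $(1,0,\dots,0,-1)$, and view each vote as an arc from its first to its last candidate. Then $s_1(c)$ is the outdegree minus the indegree of $c$ in $V_1$. Guess $s_1(p)$, the level, and a witness set. Since $s_1(c)+s_2(c)$ is known, the remaining requirements are integer upper and lower bounds on each $s_1(c)$. The incidence matrix of a directed graph is totally unimodular, so linear programming decides whether some set of arcs meets these bounds \citep[Chapter~19]{schrijver}.
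\end{proof}

\section{Hardness}\label{sect:hard}

We reduce from the NP-complete problem 3DM \citep{gj}. An instance consists of disjoint sets $X$, $Y$, $Z$ of size $n$ and a set $M\subseteq X\times Y\times Z$. It is positive if $M$ contains a \emph{matching}, i.e., $n$ triples that cover each element exactly once. We may assume that $n$ exceeds any given constant and that every element occurs in some triple, so that $\card M\ge n$.

Let $\exc_f(m)$ be $m$ minus the size of a largest block of $f(m)$. This number of \emph{exceptional} positions is nondecreasing in $m$. We distinguish whether it reaches four.

\subsection{Hardness approach}

The chair can move every vote, including those that only serve to set up the scores. The same difficulty arises for deleting voters \citep{hs}. Here we must also keep her from producing unintended ties in $V_2$. We solve both problems with two additional candidates $w$ and $q$. The candidate $w$ must be kept out of the final round, and only $q$ can catch up with $w$ in $V_2$. So the chair needs
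\[
s_1(p)>s_1(w)\quad\text{and}\quad s_2(q)\ge s_2(w).
\]
The sum of these inequalities will have so little slack that it determines the part of every setup vote. Only a given collection of $N$ \emph{choice votes} remains free.

To make this precise, fix $N$ and a vector $(\alpha_1,\dots,\alpha_m)$ with $\alpha_1>\alpha_{m-1}$. The \emph{gap at $i$} is $\alpha_i-\alpha_{i+1}$. Let $g$ be the smallest gap at a position $i\le m-2$. If $g=0$, let $j$ be the number of positions outside the last block. If $g>0$, let $j=m-N-2$. The positions $1,\dots,j$ are called \emph{high}. A \emph{shift} is a number $\alpha_i-\alpha_h$ with $h$ high and $i<m$. If $j=m-1$, we call $\alpha_m-\alpha_{m-1}$ the \emph{special shift}. Sums of shifts are always given term by term.

\begin{lemma}\label{lem:setup}
Suppose that we are given the following.
\begin{itemize}
\item A set of $m$ candidates that contains $p$, $q$, $w$, and a set $E$ of at most $j-3$ others.
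\item A multiset $U$ of $N$ votes, all of which have $p$, $q$, $w$ in the positions $i_0$, $i_0+1$, $\omega$. These positions are less than $m$, and the gap at $i_0$ is $g$. Either $\omega$ is high, or $g=0$ and $\alpha_{i_0}-\alpha_\omega$ is given as a sum of shifts.
\item An integer $\ell$ with $0\le\ell\le N$, and for each $e\in E$ an offset $o(e)$ that is a sum of shifts and special shifts.
\end{itemize}
Then we can construct in polynomial time a CCPV instance on these candidates that is positive if and only if there is some $U'\subseteq U$ such that
\begin{enumerate}
\item[(a)] $o(e)+\sum_{u\in U'}(u(e)-u(p))<0$ for all $e\in E$, and
\item[(b)] $\card{U'}=\ell$ or $\alpha_\omega=\alpha_{i_0}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:setup}. The number of votes it uses does not depend on the size of the coefficients.

\subsection{CCPV hardness: ``Few'' exceptional positions}

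\begin{theorem}\label{thm:few}
$f$-CCPV is \NP-complete if $f$ is ultimately equivalent to one of the following:
\begin{enumerate}
\item a fixed vector with exactly three nonzero coefficients, not all of the same sign,
\item $(\alpha,0,\dots,0,-\beta)$ with $\alpha,\beta>0$ and $\alpha\neq\beta$,
\item $(0,\dots,0,-\gamma,-\beta,-\alpha)$ with $\alpha>\gamma>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Scale the coefficients to integers with greatest common divisor $1$. We take $m$ so large that the block of zeros has room for $E\cup\set{p,q,w}$. Then $g=0$ and this block is high.

We first show that every integer $z$ is a sum of $O(|z|)$ shifts and special shifts. The vector has at least three different values, so $\pi=\alpha_1-\alpha_j$ is a positive shift. The negative of each positive gap is a shift or the special shift. The gaps have greatest common divisor $1$, so some nonnegative integer combination of them equals $1+\lambda\pi$ with an integer $\lambda\ge0$. This gives a representation of $-1$, and then also of $1=\pi+(\pi-1)(-1)$.

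The choice votes have $p$ and $q$ in the block of zeros. In cases 1 and 2 they also have $w$ there. In case 3 we take $\omega=m-1$. If $\beta<\alpha$, this position is high. If $\beta=\alpha$, there is no special shift, and so $\alpha_{i_0}-\alpha_\omega$ is a sum of shifts. By Lemma~\ref{lem:setup} with $o(e)=-\capa(e)-1$, we can thus impose the conditions
\[
\sum_{u\in U'}u(e)\le\capa(e)\qquad(e\in E)
\]
for any polynomially bounded integers $\capa(e)$. In case 3 we also impose $\card{U'}=\ell$. Below, members of $E$ that are not mentioned in a choice vote receive $0$ points from it.

\emph{Case 1.} Let $E=X\cup Y\cup Z$. For each $(x,y,z)\in M$ there is a choice vote with $x$ first, $y$ last, and $z$ in the remaining nonzero position. The cap of an element is the coefficient of its position. So an element with a positive cap may be covered at most once, and one with a negative cap must be covered at least once. The caps on $X$ give $\card{U'}\le n$, and those on $Y$ give $\card{U'}\ge n$. With exactly $n$ triples, the caps hold if and only if every element is covered exactly once.

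\emph{Cases 2 and 3.} The two nonzero positions not taken by $w$ have coefficients $a$ and $b$ with $|a|>|b|$. Write $|a|/|b|=r/t$ in lowest terms, so that $r\ge2$. Let $E=X\cup Y\cup Z\cup M$, and let $(c,c')$ denote a choice vote that gives $a$ points to $c$ and $b$ points to $c'$. Each triple $\tau=(x,y,z)$ has $r$ \emph{incoming} votes, namely one vote $(x,\tau)$ and $r-1$ votes $(y,\tau)$. It also has $t$ \emph{outgoing} votes $(\tau,z)$. Let $I_\tau$ and $O_\tau$ be the numbers of its incoming and outgoing votes in $U'$, and let $I$ and $O$ be their sums over all $\tau$. Then $\tau$ receives $bI_\tau+aO_\tau$ points. In both cases we set $\capa(x)=a$ for $x\in X$ and $\capa(y)=(r-1)a$ for $y\in Y$.

In case 2 we have $rb+ta=0$. Set $\capa(\tau)=0$ for $\tau\in M$ and $\capa(z)=tb$ for $z\in Z$. The votes of the triples of a matching meet all caps. Conversely, let $U'$ meet the caps. Summing over $X\cup Y$ and over $Z$ gives $aI\le arn$ and $bO\le btn$. Since $a/b<0$, it follows that $bI+aO\ge brn+atn=0$. Summing over $M$ gives $bI+aO\le0$. Hence all caps are met with equality. As $r$ and $t$ are coprime, each pair $(I_\tau,O_\tau)$ is $(0,0)$ or $(r,t)$. By the equalities on $X\cup Y\cup Z$, the triples of the second kind form a matching.

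In case 3 we have $rb=ta$. Set $\capa(\tau)=rb$ and $\capa(z)=(d_z-1)tb$, where $d_z$ is the number of triples containing $z$. Let $\ell=rn+t(\card M-n)$. Given a matching, we take the incoming votes of its triples and the outgoing votes of all other triples. These $\ell$ votes meet all caps. Conversely, the caps sum to $\ell(a+b)$, so any $\ell$ votes that meet them do so with equality. Then $tI_\tau+rO_\tau=rt$, and so $(I_\tau,O_\tau)$ is $(r,0)$ or $(0,t)$. By the equalities on $X\cup Y\cup Z$, the triples of the first kind form a matching.
\end{proof}

\subsection{CCPV hardness: ``Many'' exceptional positions}

One rule needs its own reduction.

\begin{theorem}\label{thm:fourveto}
If $f$ is ultimately equivalent to $4$-veto, then $f$-CCPV is \NP-complete.
\end{theorem}

\begin{proof}
Let $N=\card M$. The candidates are $X\cup Y\cup Z\cup\set{p,q,w,d_1,d_2,d_3}$. We list the votes by the sets they veto:
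\begin{itemize}
\item one vote $\set{w,x,y,z}$ for each $(x,y,z)\in M$,
\item one vote $\set{q,d_1,d_2,d_3}$,
\item $N-n$ votes $\set{p,q,d_1,d_2}$,
\item $2N+1$ votes $\set{p,e,d_1,d_2}$ for each $e\in X\cup Y\cup Z\cup\set{d_3}$.
\end{itemize}
The votes that veto $p$ rank her last. They form a majority, so $w\notin G$.

Suppose that $p$ is the unique winner of $V_1$, and that $V_1$ contains $h$ votes vetoing $p$ and $r$ votes vetoing $w$. Then $h<r\le N$. So every candidate other than $w$ and $q$ has more than $N$ vetoes in $V_2$, and loses to $w$ there.

If the partition is good, then $q$ has at most as many vetoes in $V_2$ as $w$. Hence $N-n-h\le N-r$, i.e., $r\le n+h$. Each of the $3n$ elements has at least $h+1$ vetoes in $V_1$, so $3n(h+1)\le3r+h\le3n+4h$. For $n\ge2$ this forces $h=0$. Thus at most $n$ triples cover all elements, and they form a matching.

Conversely, let $V_1$ consist of the votes of a matching and the vote $\set{q,d_1,d_2,d_3}$. Then $p$ is the only candidate without a veto in $V_1$, and $w$ and $q$ both win $V_2$ with $N-n$ vetoes.
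\end{proof}

As in \citet{hhs} and \citet{hs}, the following reduction adapts to the vector $f(m)$ that it encounters.

\begin{theorem}\label{thm:many}
If $f$ is long and $\exc_f(m)\ge4$ for some $m$, then $f$-CCPV is \NP-complete.
\end{theorem}

\begin{proof}
If $f(m)$ is equivalent to $4$-veto for two large values of $m$, then by purity the same holds for all values in between. By Theorem~\ref{thm:fourveto} we may therefore assume that this happens for only finitely many $m$.

Let $N=\card M$ and $E=X\cup Y\cup Z$. Since $f$ is long, we can choose $m$ polynomial in $N$ such that $\len_f(m)\ge40N$, $\exc_f(m)\ge4$, and $f(m)$ is not equivalent to $4$-veto. Then $\alpha_1>\alpha_{m-1}$ and $j\ge37N$. We select the following pairwise distinct positions:
\begin{itemize}
\item positions $i_0\le m-2$ and $i_0+1$, where the gap at $i_0$ is $g$,
\item a high position $\omega$ with $\alpha_\omega\ne\alpha_{i_0}$,
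\item $3n$ high positions, called \emph{homes},
\item three \emph{slots}, each of which is worth more than all homes or less than all homes.
\end{itemize}
This is possible in each of the following three cases.
\begin{enumerate}
\item The last block has at least five positions. Then $g=0$. Take $i_0=m-2$, $\omega=1$, the homes $2,\dots,3n+1$, and the slots $m-4$, $m-3$, $m$.
\item The last block has at most four positions, and another block has at least $3n+2$. Then $g=0$, and we take $i_0$, $i_0+1$, and the homes in that other block. At least four positions lie outside it. One of them is high, since $f(m)$ is not equivalent to $4$-veto. Use that one as $\omega$ and three others as slots.
\item Every block has at most $3n+1$ positions. Then positions at distance at least $3n+1$ have different coefficients. Take any $i_0\le m-2$ with gap $g$. Since $j\ge18n+10$, there are $6n+4$ consecutive high positions at distance at least $3n+1$ from both $i_0$ and $i_0+1$. Use the first as $\omega$, the next $3n$ as homes, and the last three as slots.
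\end{enumerate}

Give each $e\in E$ its own home, and each of $X$, $Y$, $Z$ its own slot. For every triple there is one choice vote. It has the three members of the triple in their slots and all other elements in their homes. Let $\ell=n$. For an element $e$ with home $h$ and slot $r$, let
\[
o(e)=\begin{cases}
n(\alpha_{i_0}-\alpha_h)&\text{if }\alpha_r<\alpha_h,\\
n(\alpha_{i_0}-\alpha_h)+2(\alpha_h-\alpha_r)&\text{if }\alpha_r>\alpha_h.
\end{cases}
\]
This is a sum of shifts, because $r$ is high in the second case.

Suppose that $\card{U'}=n$ and that $e$ lies in $d$ of the corresponding triples. The left-hand side of Lemma~\ref{lem:setup}(a) is $d(\alpha_r-\alpha_h)$ in the first case and $(d-2)(\alpha_r-\alpha_h)$ in the second. So the condition says $d\ge1$ or $d\le1$, respectively. The same case applies to all elements of $X$, and their values $d$ sum to $n$. Hence the condition holds on $X$ exactly if each of its elements is covered once, and likewise for $Y$ and $Z$. The instance from Lemma~\ref{lem:setup} is therefore positive if and only if $M$ contains a matching.
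\end{proof}

\section{A Rule of Intermediate Complexity}\label{sect:ladner}

Starting from any vector with at least one $1$ and four $0$s, inserting only $0$s gives an easy rule, and inserting only $1$s gives a hard one. This allows us to apply the delayed diagonalization of \citet{ladner} to the generator itself.

\begin{proof}[Proof of Theorem~\ref{thm:ladner}]
Let $T_0,T_1,\dots$ enumerate the clocked polynomial-time transducers, and $D_0,D_1,\dots$ the clocked polynomial-time decision procedures. We define $f$ together with a stage counter $r$. Let $f(m)=(1,0,\dots,0)$ for $m\le5$, and let $r(5)=0$. For $m\ge5$, we obtain $f(m+1)$ by inserting a $0$ if $r(m)$ is even and a $1$ if $r(m)$ is odd.

To compute $r(m+1)$, we go through all strings $x$ in order of length and look for one with the following property.
\begin{itemize}
\item If $r(m)=2i$: Exactly one of $x\in\mathrm{SAT}$ and $T_i(x)\in f$-CCPV holds.
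\item If $r(m)=2i+1$: $D_i$ gives the wrong answer to whether $x\in f$-CCPV.
\end{itemize}
Membership is decided by brute force, using $f(1),\dots,f(m)$ as an oracle. The search is abandoned after $m$ steps, or when it needs a vector that is not yet defined. If it succeeds, then $r(m+1)=r(m)+1$, and otherwise $r(m+1)=r(m)$. This defines a pure generator that is computable in time polynomial in $m$. If a string with the property of the current stage exists, it is found once $m$ is large enough.

If the counter stays at $2i$ forever, then $f$ is short and $T_i$ reduces SAT to $f$-CCPV. If it stays at $2i+1$ forever, then $f$ is ultimately equivalent to $b$-veto for some $b\ge4$, and $D_i$ decides $f$-CCPV. In both cases Theorem~\ref{thm:main} gives $\PTIME=\NP$. Hence every stage ends. So no $T_i$ reduces SAT to $f$-CCPV, and no $D_i$ decides $f$-CCPV.
\end{proof}

\section{Open Questions}\label{sect:open}

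Theorem~\ref{thm:ladner} rules out a dichotomy between short and long generators, but it does not locate individual rules in that range. What is the complexity of CCPV for $\lceil\log m\rceil$-approval? The exponent of the algorithm in Theorem~\ref{thm:short} grows quickly with $k$, and it would be useful to know whether CCPV for $k$-approval is fixed-parameter tractable in $k$.

We have not treated the ties-promote model, in which all winners of a part advance. Our tie arguments do not apply there, and plurality is already NP-complete \citep{hhr}. Is every nontrivial pure scoring rule hard in that model?

\appendix

\section*{Appendix}

Section~\ref{app:main} derives Theorem~\ref{thm:main} from the results above. Section~\ref{app:aux} proves Lemmas~\ref{lem:rounding} and~\ref{lem:setup}.

\section{Proof of the CCPV Classification}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
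The polynomial-time cases are Theorems~\ref{thm:short}, \ref{thm:twoveto}, \ref{thm:threeveto}, and~\ref{thm:firstlast}. Let $f$ be any other long generator. If $\exc_f(m)\ge4$ for some $m$, then Theorem~\ref{thm:many} applies.

Otherwise $\exc_f$ is eventually constant, so from some point on every inserted coefficient joins the largest block. After subtracting the value of that block, $f$ is ultimately a fixed vector with at most three nonzero coefficients. At least one of them is negative, since $f$ is long.

If none is positive, then there are three negative ones (as $f$ is not of the form $f_2$), and they are not all equal (as $f$ is not of the form $f_3$). This is case 3 of Theorem~\ref{thm:few}. If both signs occur among three nonzero coefficients, we are in case 1. If there is exactly one coefficient of each sign, their absolute values differ (as $f$ is not of the form $f_4$), and we are in case 2.
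\end{proof}

\section{Auxiliary Results}\label{app:aux}

\subsection{Rounding}\label{app:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
Let $F$ be the set of votes $v$ with $0<z_v<1$, and assume $F\neq\emptyset$. Call a candidate $c$ \emph{large} if $\sum_{v\in F}v(c)>2\sigma$. Every vote awards $\sigma$ points in total, so fewer than $\card F/2$ candidates are large. Since the class sums are integers, every class that meets $F$ does so in at least two votes. So at most $\card F/2$ classes meet $F$.

Preserving the class sums and the scores of the large candidates thus imposes fewer than $\card F$ linear equations on the variables in $F$. We compute a nonzero direction that satisfies them, and move $z$ in this direction until another variable reaches $0$ or $1$. After at most $\card U$ such steps, $z$ is integral. Each direction solves a linear system with entries from the input, so all numbers have polynomial length.

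The score of a candidate is unchanged while she is large. Once she is not, it can change by at most $\sum_{v\in F}v(c)\le2\sigma=K$ in total.
\end{proof}

\subsection{Setup votes}\label{app:setup}

\begin{proof}[Proof of Lemma~\ref{lem:setup}]
The gap at $j$ is positive. Let $\delta$ be the smallest positive gap at a high position, and let
\[
\Gamma=\delta+Ng,\qquad\Lambda=\alpha_1-\alpha_{m-1}>0.
\]
Every high position $h$ satisfies $\alpha_h-\alpha_m\ge\Gamma$. Indeed, the gap at $j$ is at least $\delta$, and if $g>0$, each of the $N$ gaps at $j+1,\dots,m-2$ is at least $g$. If $g=0$, all positive gaps are at high positions, and so $\Lambda\ge\delta=\Gamma$.

Let $R=E\cup\set{p,w}$, and call the candidates outside $R\cup\set q$ \emph{dummies}. Since $\card R<j<m$, there is at least one dummy. The votes of the instance are $V=U\cup A\cup B$, where we will ensure that
\begin{equation}\label{eq:margin}
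v(p)-v(q)\ge\Gamma\ \text{ for }v\in A,\qquad v(q)-v(p)\ge\Gamma\ \text{ for }v\in B.
\end{equation}

\paragraph{The votes $A$.}
We adjust scores by rotating and swapping, as in \citet{hhs}, but in a way that respects~\eqref{eq:margin}. A \emph{rotation} on a set $P$ of $\card R$ high positions consists of the $\card R$ votes obtained by moving some arrangement of $R$ cyclically through $P$, with $q$ last and the dummies in the other positions. It gives all members of $R$ the same score. Let $c\in R-\set p$.
\begin{itemize}
\item To add a nonzero shift $\alpha_i-\alpha_h$ to the score of $c$, relative to the rest of $R$, take a rotation with $h\in P$ and $i\notin P$. In the vote that has $c$ in position $h$, exchange $c$ with the dummy in position $i$.
\item To add the special shift, take a rotation in which some vote has $p$ first and $c$ in position $m-1$. In this vote, exchange $c$ with $q$. Here $g=0$, so the vote still has $v(p)-v(q)=\Lambda\ge\Gamma$.
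\end{itemize}
In this way we add $o(e)$ to each $e\in E$, and $\ell(\alpha_{i_0}-\alpha_\omega)-\delta$ to $w$. Note that $-\delta$ is a shift or the special shift.

Next we remove $q$ and the dummies from contention in $V_1$. A \emph{batch} contains one vote for each combination of a cyclic move of $R$ through the positions $1,\dots,\card R$ with a cyclic move of the dummies through the positions $\card R+1,\dots,m-1$. In all of these votes, $q$ is last. In a batch the members of $R$ tie. Moreover, $p$ gains
\[
\sum_{h\le\card R<i<m}(\alpha_h-\alpha_i)\ge\Lambda
\]
points against each dummy, and at least as many against $q$. Since $p$ is never last in $U$ or in the votes constructed so far, each of these votes lets any candidate gain at most $\Lambda$ points against $p$. We complete $A$ by adding one more batch than there are such votes.

For $U'\subseteq U$, let $\Delta=\card{U'}-\ell$. In $V_1=A\cup U'$, the candidate $p$ now strictly beats $q$ and all dummies. She strictly beats all members of $E$ if and only if (a) holds. Finally,
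\begin{equation}\label{eq:first}
s_1(p)-s_1(w)=\delta+\Delta(\alpha_{i_0}-\alpha_\omega).
\end{equation}

\paragraph{The votes $B$.}
By the assumption on $\omega$, the number $(N-\ell)(\alpha_{i_0+1}-\alpha_\omega)$ is a sum of shifts. For each nonzero term $\alpha_i-\alpha_h$ of this sum, we add a vote with $q$ in position $h$, $w$ in position $i$, and $p$ last.

Let $n_0$ be the total number of votes so far, including $U$ and $A$. Each of them satisfies $v(w)\ge\alpha_1-2\Lambda$. This holds because $w$ is last only when $-\delta$ is realized as the special shift, and then $\alpha_{m-1}-\alpha_m=\delta\le\Lambda$.

We complete $B$ with $2n_0+1$ groups of $2(m-3)$ votes each. All these votes have $p$ last. A group combines both orders of $w$ and $q$ in the first two positions with all cyclic moves of the other candidates through the positions $3,\dots,m-1$. In a group, $w$ ties with $q$ and gains at least
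\[
\sum_{i=3}^{m-1}(\alpha_1+\alpha_2-2\alpha_i)\ge\Lambda
\]
points against every other candidate. The construction has polynomial size and satisfies~\eqref{eq:margin}. For $V_2=B\cup(U-U')$ we get
\begin{equation}\label{eq:second}
s_2(q)-s_2(w)=\Delta(\alpha_\omega-\alpha_{i_0+1}).
\end{equation}

\paragraph{Only $w$ and $q$ can win $V_2$.}
Consider any partition of $V$ with $s_1(p)>s_1(w)$, and let $c\notin\set{w,q}$. Then
\begin{align*}
s_2(w)-s_2(c)&>s_2(w)-s_2(c)+s_1(w)-s_1(p)\\
&\ge\sum_{v\in V}\big(v(w)-\max\set{v(c),v(p)}\big)\\
&\ge(2n_0+1)\Lambda-2n_0\Lambda>0.
\end{align*}
The groups contain a majority of all votes and rank $w$ above $p$, so $w\notin G$. Now suppose that $p$ is the unique winner of $V_1$. It follows that $s_2(q)\ge s_2(w)$ is necessary for the partition to be good, and that $s_2(q)=s_2(w)$ is sufficient.

\paragraph{Correctness.}
If $g>0$, the first $m-1$ coefficients are distinct, and if $g=0$, then $\alpha_{i_0}=\alpha_{i_0+1}$. So the two numbers $\alpha_\omega-\alpha_{i_0}$ and $\alpha_\omega-\alpha_{i_0+1}$ are both zero, both positive, or both negative.

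Let $U'$ satisfy (a) and (b), and let $V_1=A\cup U'$. By (b), the value of~\eqref{eq:first} is $\delta$ and the value of~\eqref{eq:second} is $0$. Together with (a), this shows that the partition is good.

Conversely, take any good partition and let $U'=V_1\cap U$. The quantity
\[
\Phi=\big(s_1(p)-s_1(w)\big)+\big(s_2(q)-s_2(w)\big)
\]
is positive. If $A\subseteq V_1$ and $B\subseteq V_2$, then \eqref{eq:first} and~\eqref{eq:second} give $\Phi=\delta+\Delta g\le\Gamma$. Moving a vote $v$ from $V_1$ to $V_2$ changes $\Phi$ by $v(q)-v(p)$, and moving it back has the opposite effect. By~\eqref{eq:margin}, each vote of $A$ in $V_2$ and each vote of $B$ in $V_1$ lowers $\Phi$ by at least $\Gamma$. So there is no such vote, $V_1=A\cup U'$, and (a) holds.

For (b), assume $\alpha_\omega\ne\alpha_{i_0}$. Then $|\alpha_\omega-\alpha_{i_0}|\ge\delta$. For $g=0$ this holds since every positive gap is at least $\delta$. For $g>0$ it holds since the position $\min\set{\omega,i_0}$ is high and has a positive gap. As~\eqref{eq:second} is nonnegative, we have $\Delta(\alpha_\omega-\alpha_{i_0})\ge0$. Hence~\eqref{eq:first} is at most $\delta-|\Delta|\delta$. Since it must be positive, $\Delta=0$.
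\end{proof}

\end{document}
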